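\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}
\setlist{wide}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathscr{V}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\Wvar}{\mathcal{W}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Setf}{\mathsf{Set}_{\mathrm f}}
\newcommand{\Posf}{\mathsf{Pos}_{\mathrm f}}
\newcommand{\CPO}{\mathsf{CPO}}
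\newcommand{\DCPO}{\mathsf{DCPO}}
\newcommand{\Tmon}{\mathbf{T}}
\newcommand{\Two}{\mathbf{2}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sqleq}{\sqsubseteq}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\Sind}{Sind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rci}{Rci}
\DeclareMathOperator{\App}{App}

\begin{document}

\title[Finitary Monads and Contractions]{Finitary Monads, Contractions and Continuous Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all finitary endofunctors and monads on $\CPO$ and $\DCPO$, with no enrichment assumed.
Every finitary endofunctor is locally continuous, and these functors correspond precisely to the locally monotone functors on finite posets that preserve contractions of comparable pairs.

The duality between varieties of continuous algebras and strongly finitary monads is thereby extended to all finitary monads, which form a strictly larger class.
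Among them, strong finitarity is detected by coinserters of finite sets.
We also answer two questions of Ad\'amek, Dost\'al and Velebil on sifted colimits.
\end{abstract}

\keywords{Finitary monad, continuous algebra, contraction, sifted colimit}

\maketitle

\section{Introduction}

Over $\Set$, varieties of algebras correspond to finitary monads, i.e.\ monads preserving directed colimits~\cite{Li}.
Ad\'amek, Dost\'al and Velebil~\cite{ADV} found a counterpart of this for the category $\CPO$ of posets with joins of $\omega$-chains and the category $\DCPO$ of posets with directed joins.
They proved that varieties of continuous algebras are dual to \emph{strongly finitary} monads, and that these are the monads which
\begin{enumerate}[label=(\alph*)]
\item are finitary,
\item are enriched, i.e.\ locally continuous, and
\item preserve reflexive coinserters.
\end{enumerate}

In this paper we describe all monads satisfying (a) alone.
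The usual method for such a task is not available, because neither $\CPO$ nor $\DCPO$ is locally finitely presentable.
For instance, the hom-functor $[\Two,-]$ of the two-element chain is not finitary (Example~\ref{E:two}).

Let $\V$ be either of the two categories.
We first prove that (a) implies (b) (Theorem~\ref{T:enriched}).
Our main result is then an equivalence, given by restriction to the category $\Posf$ of finite posets:
\[
\left\{\begin{array}{c}\text{ordinary finitary}\\ \text{functors }\V\to\V\end{array}\right\}
\simeq
\left\{\begin{array}{c}\text{locally monotone functors }\Posf\to\V\\ \text{preserving contractions}\end{array}\right\}
\]
(Theorem~\ref{T:main}).
The contractions in question are the coequalizers that merge two comparable elements of a finite poset.

We apply this to algebras whose operations have finite posets as arities, and whose equations have finite posets of variables.
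An equational class of such algebras is \emph{contractive} if its free algebras on finite posets exist and preserve contractions.
We prove that the category of \emph{all} finitary monads on $\V$ is dual to that of contractive varieties (Theorem~\ref{T:dual}).
Contractivity is a condition on free algebras, not on the shape of the equations, and it cannot be omitted (Example~\ref{E:noncontr}).

The characterization in~\cite{ADV} becomes sharper as well.
Condition (b) can be deleted, and (c) is needed only for countably many coinserters of finite sets: those presenting the finite posets without three-element chains (Corollary~\ref{C:var}).
One might hope to delete (c), too, and obtain the same theorem as over $\Set$.
We show that this is impossible, and that no finite number of those coinserters suffices, even for monads preserving all ordinary sifted colimits (Theorem~\ref{T:sharp}).

Finally, we settle both parts of Open Problem~4.18 in~\cite{ADV}, which concerns the decomposition $\Sind\K=\Ind(\Rci\K)$ of the free completion under sifted colimits.
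Over $\Pos$, pullbacks in $\K$ do not suffice for it, but for small $\K$ comma objects do.
Over $\CPO$ and $\DCPO$ it fails, although its main consequence, on preservation of sifted colimits, remains true (Section~\ref{S:sind}).

\subsection*{Related Work}
The closest results are the following.
\begin{enumerate}
\item Parker~\cite{Pa} extended the duality of~\cite{ADV} to many sorts and to complete and cocomplete cartesian closed concrete categories.
His monads are enriched and strongly finitary.
The general correspondence of Bourke and Garner~\cite{BG} applies to $\CPO$, e.g.\ with countably presentable arities, but it does not say which monads are finitary.

\item Finitely presentable objects as arities are due to Kelly and Power~\cite{KP}.
Ad\'amek, Ford, Milius and Schr\"oder~\cite{AFMS} presented all finitary monads on $\Pos$ by inequations in context.
Our syntax combines theirs with the formal joins of~\cite{ANR,ADV}, and we associate equations with a monad as in~\cite{AFMS,ADV}.
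Over $\Pos$ enrichment is not automatic, and contractions play no role.

\item That finite limits do not commute with directed colimits in $\CPO$ is shown by Kamsma and Tendas~\cite{KT}, Example~9.25.
The covers we use in Section~\ref{S:ext} are a variant of those by which Jung, Moshier and Vickers~\cite{JMV} present dcpos.

\item Chen~\cite{Ch} decomposed ordinary sifted colimits in the presence of pullbacks, and the proof of Theorem~\ref{T:comma} adapts his straightening of zig-zags.
Kawase~\cite{Ka} showed that in general $\Sind\K$ need not even be finitely accessible.
Theorem~\ref{T:preser} has known analogues over $\Set$~\cite{ARV}, over $\Pos$~\cite{ADV} and for $2$-categories~\cite{Te}.
\end{enumerate}

\section{Ordinary Finitary Functors}

We prove two properties that finitary functors on complete posets have for free: they are enriched, and they preserve a certain type of reflexive coequalizers.

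\begin{assumption}
The symbol $\V$ stands for $\CPO$ or $\DCPO$; least elements are not required.
If $\V=\DCPO$, every directed poset is called \emph{admissible}.
If $\V=\CPO$, the admissible posets are the directed ones with a countable cofinal subset.
In both cases the objects of $\V$ are the posets with joins of admissible subsets, and the morphisms, called \emph{continuous}, are the monotone maps preserving them.
The internal hom is $[X,Y]$.

Functors and monads are ordinary unless we call them enriched.
The letters $P,Q$ always denote finite posets.
\end{assumption}

\begin{notation}
The free object of $\V$ on a poset $Y$ is the poset $IY$ of \emph{ideals}, i.e.\ admissible down-sets, with the unit $j:Y\to IY$, $y\mapsto\dn y$ (see the Appendix).
The continuous extension of a monotone map $f:Y\to X$, where $X\in\V$, is $\ol f:IY\to X$.
We put $\varepsilon_X=\ol{\id}:IX\to X$; this map takes an ideal to its join.
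\end{notation}

\begin{theorem}\label{T:enriched}
Every finitary endofunctor of $\V$ is enriched.
\end{theorem}

\begin{proof}
Let $T$ be finitary and $X,Y\in\V$.
For an admissible poset $D$, the object $ID\times X$ is the directed colimit of the objects $P\times X$ for finite $P\subseteq D$, since $I$ and $-\times X$ are left adjoints.
Denote the colimit maps by $i_P$.
By Lemma~\ref{L:dense} we have:
\begin{itemize}
\item[($*$)] a subset of $T(ID\times X)$ that is closed under admissible joins and contains the image of each $Ti_P$ is all of $T(ID\times X)$.
\end{itemize}
The projection $\pi:ID\times X\to X$ has the splitting $\tau(x)=(D,x)$ given by the top element of $ID$.

\begin{enumerate}
\item $T$ is locally monotone.
Let $f\sqleq g:X\to Y$, and take $D=\omega$, so that $ID=\omega+1$.
Define continuous maps $h_n:(\omega+1)\times X\to Y$ for $n<\omega$ by
\[
h_n(k,x)=\begin{cases}f(x)&\text{if }k\le n,\\ g(x)&\text{otherwise.}\end{cases}
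\]
Fix $t\in TX$ and put $y=Tg(t)$.
Let $S$ consist of all $u\in T((\omega+1)\times X)$ for which the following implication holds:
\[
Th_n(u)\sqleq y\text{ for all }n\quad\Longrightarrow\quad T(f\cdot\pi)(u)\sqleq y.
\]
The premise is inherited by smaller elements and the conclusion by admissible joins, so $S$ is closed under admissible joins.
It contains the image of $Ti_P$, because $h_n\cdot i_P=f\cdot\pi\cdot i_P$ for large $n$.
By ($*$) it contains $u=T\tau(t)$.
This element satisfies the premise, as $h_n\cdot\tau=g$.
Hence $Tf(t)\sqleq Tg(t)$.

\item $T$ is locally continuous.
Let $D\subseteq[X,Y]$ be admissible with join $f$.
By (1), the join $s=\bigsqcup_{d\in D}Td$ exists and $s\sqleq Tf$.
Define $h:ID\times X\to Y$ by $h(M,x)=\bigsqcup_{d\in M}d(x)$.
The set of all $u$ with $Th(u)\sqleq s\cdot T\pi(u)$ is closed under admissible joins.
It contains the image of $Ti_P$: for an upper bound $d\in D$ of $P$ we have $h\cdot i_P\sqleq d\cdot\pi\cdot i_P$, and (1) applies.
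Thus $Th\sqleq s\cdot T\pi$.
Precomposing with $T\tau$ we get $Tf\sqleq s$.\qedhere
\end{enumerate}
\end{proof}

In contrast, the finitary endofunctor of $\Pos$ that reverses the order is not locally monotone.

\begin{definition}
A parallel pair $l,r:A\to B$ in $\V$ is \emph{adjoint-reflexive} if there is $d:B\to A$ with
\[
l\cdot d=\id=r\cdot d\qquad\text{and}\qquad d\cdot l\sqleq\id\sqleq d\cdot r.
\]
It follows that $l\sqleq r$.
\end{definition}

\begin{definition}
Let $Y$ be a poset and $N$ a set of pairs $a\sqleq b$ in it.
The \emph{contraction} of $N$ is the universal monotone map $q:Y\to Y/N$ with $q(a)=q(b)$ for all pairs in $N$.
It is \emph{elementary} if $Y$ is finite and $N$ consists of one pair $a\sqsubset b$; we then write $Y/ab$.
\end{definition}

\begin{examples}\label{E:adj}
\leavevmode
\begin{enumerate}
\item Given $a\sqsubset b$ in $P$, let $P^{ab}$ be $P$ with a new element $m$ that lies above precisely the elements $y\sqleq a$ and below precisely the elements $y\sqsupseteq b$.
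The retractions $l,r:P^{ab}\to P$ with $l(m)=a$ and $r(m)=b$ form an adjoint-reflexive pair.
Their coequalizer in $\Pos$, and thus in $\V$ (Remark~\ref{R:ideal}), is the elementary contraction:
\begin{equation}\label{contr}\tag{C}
P^{ab}\overset{l}{\underset{r}{\rightrightarrows}}P\xrightarrow{\ q\ }P/ab.
\end{equation}

\item Every object $X$ of $\V$ has the presentation
\[
IIX\overset{l}{\underset{r}{\rightrightarrows}}IX\xrightarrow{\ \varepsilon_X\ }X,
\qquad l=\varepsilon_{IX},\quad r=I\varepsilon_X.
\]
Here $l(\dn M)=M$ and $r(\dn M)=\dn\bigsqcup M$ for $M\in IX$.
The pair is adjoint-reflexive via $d=Ij$.
Indeed, it is enough to check the inequalities on principal ideals $\dn M$, where they read $Ij(M)\subseteq\dn M\subseteq\dn\dn\bigsqcup M$.

The surjection $\varepsilon_X$ is the coequalizer.
If $h\cdot l=h\cdot r$, then $h(M)=h(\dn\bigsqcup M)$, that is, $h=(h\cdot j)\cdot\varepsilon_X$.
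And $h\cdot j$ is continuous, since $h\cdot j(\bigsqcup M)=h(M)=\bigsqcup h\cdot j[M]$.
\end{enumerate}
\end{examples}

\begin{theorem}\label{T:coeq}
Every finitary endofunctor $T$ of $\V$ preserves coequalizers of adjoint-reflexive pairs.
\end{theorem}

\begin{proof}
Let $l,r,d$ be as above, and let $q:B\to C$ be the coequalizer.
We express $C$ as a colimit of an $\omega$-chain.
\begin{enumerate}
\item Let $B'$ be the universal object equipped with morphisms $i:B\to B'$ and $w:(\omega+1)\times A\to B'$ whose components $w_k=w(k,-)$ fulfil $w_0=i\cdot l$ and $w_\omega=i\cdot r$.
(This is a pushout.)
Define $s:B'\to B'$ and $e:B'\to A$ by
\begin{align*}
s\cdot i&=i,& s\cdot w_0&=w_0,& s\cdot w_{k+1}&=w_k,& s\cdot w_\omega&=w_\omega,\\
e\cdot i&=d,& e\cdot w_0&=d\cdot l,& e\cdot w_1&=\id,& e\cdot w_k&=d\cdot r\quad(2\le k\le\omega).
\end{align*}
The map $e$ is well defined because $d\cdot l\sqleq\id\sqleq d\cdot r$.
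Put $\rho=r\cdot e$.
Then $\rho\cdot i=\id$, $\rho\cdot w_0=l$, and $\rho\cdot w_k=r$ for $k\geq1$.
Comparing components we see that
\[
\rho\cdot s=l\cdot e.
\]

\item The chain $B'\xrightarrow{s}B'\xrightarrow{s}\cdots$ has the colimit $C$, with all colimit maps equal to $q\cdot\rho$.
This is a cocone by (1).
Let $(g_n)$ be any cocone.
Then $g=g_n\cdot i$ is independent of $n$, and for $k<\omega$ we have
\[
g_n\cdot w_k=g_{n+k}\cdot s^k\cdot w_k=g_{n+k}\cdot w_0=g\cdot l.
\]
Continuity yields $g\cdot r=g_n\cdot w_\omega=g\cdot l$.
So $g=g'\cdot q$ for some $g'$.
The maps $g_n$ and $g'\cdot q\cdot\rho$ agree on $i$ and on $w$, hence they are equal.
Since $q\cdot\rho$ is epic, $g'$ is unique.

\item $T$ preserves this colimit.
In particular $Tq\cdot T\rho$ is epic, and so is $Tq$.
Suppose $h\cdot Tl=h\cdot Tr$.
Then
\[
h\cdot T\rho\cdot Ts=h\cdot Tl\cdot Te=h\cdot Tr\cdot Te=h\cdot T\rho.
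\]
Therefore $h\cdot T\rho=h'\cdot Tq\cdot T\rho$ for some $h'$.
Precomposing with $Ti$ we obtain $h=h'\cdot Tq$.\qedhere
\end{enumerate}
\end{proof}

\section{Restriction to Finite Posets}

We now state the main result and prove one half of it: a finitary endofunctor can be recovered from its restriction along the embedding $J:\Posf\to\V$.

\begin{definition}
A functor $G:\Posf\to\V$ \emph{preserves contractions} if it takes each of the coequalizers~\eqref{contr} to a coequalizer.
\end{definition}

\begin{theorem}\label{T:main}
Restriction along $J$ is an equivalence between the following categories, both with natural transformations as morphisms:
\begin{enumerate}
\item finitary endofunctors of $\V$;
\item locally monotone functors $\Posf\to\V$ preserving contractions.
\end{enumerate}
Its inverse is the enriched left Kan extension $\Lan_J$.
\end{theorem}

Restriction does lead from (1) to (2), by Theorems~\ref{T:enriched} and~\ref{T:coeq}.
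It is fully faithful by Proposition~\ref{P:lan} below, and essentially surjective by Theorem~\ref{T:ext}.

\begin{example}\label{E:two}
The functor $[\Two,-]$ of comparable pairs is not finitary.
Take the four-element poset $a\sqsubset c\sqsupset c'\sqsubset b$ and contract $c'\sqsubset c$.
The result is a three-element chain, in which the pair $a\sqsubset b$ has no comparable preimage.
But coequalizers of maps between finite posets are surjective.
\end{example}

\begin{definition}
Let $G:\Posf\to\V$ be locally monotone and $Z\in\V$.
A \emph{$G$-cocone} on a poset $Y$ with vertex $Z$ is a family $\varphi$ of continuous maps $\varphi_p:GP\to Z$, indexed by all monotone maps $p:P\to Y$ with $P$ finite, such that
\[
\varphi_{p\cdot u}=\varphi_p\cdot Gu\qquad\text{for all }u:Q\to P.
\]
For a monotone map $f:Y'\to Y$ we define a $G$-cocone $f^*\varphi$ on $Y'$ by $(f^*\varphi)_p=\varphi_{f\cdot p}$.
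If $Y\in\V$, we call $\varphi$ \emph{continuous} provided that each map $p\mapsto\varphi_p$ from $[P,Y]$ to $[GP,Z]$ is continuous.
\end{definition}

\begin{remark}\label{R:cocone}
\leavevmode
\begin{enumerate}
\item A $G$-cocone on a finite poset $P$ is simply a morphism $GP\to Z$.

\item A $G$-cocone on a directed colimit in $\Pos$ amounts to a compatible family of $G$-cocones on the objects of the diagram.
Indeed, a map from a finite poset lifts to some stage, and any two liftings agree at a later one.

\item If $p\sqleq p'$, then $\varphi_p\sqleq\varphi_{p'}$: factorize both maps through one finite subposet and use local monotonicity.

\item The object $(\Lan_JG)X$ is the colimit of $G$ weighted by $[J-,X]$ (\cite{Ke}, Section~4.1).
Thus morphisms $(\Lan_JG)X\to Z$ correspond, naturally in $X$ and $Z$, to continuous $G$-cocones on $X$ with vertex $Z$.
Since $J$ is fully faithful, $(\Lan_JG)\cdot J\cong G$.
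\end{enumerate}
\end{remark}

\begin{proposition}\label{P:lan}
Every finitary endofunctor $T$ of $\V$ fulfils $T=\Lan_J(TJ)$.
That is, for each continuous $TJ$-cocone $\varphi$ on $X$ there is a unique $g:TX\to Z$ with $g\cdot Tp=\varphi_p$ for all $p:P\to X$.
\end{proposition}

\begin{proof}
Since $IX$ is the directed colimit of the finite subposets of $X$, there is a unique $h:TIX\to Z$ with $h\cdot T(j\cdot p)=\varphi_p$ for all $p:P\to X$.

Consider a map $p:P\to IX$.
By Lemma~\ref{L:approx} it is an admissible join of maps $j\cdot p'$ with $p':P\to X$, and then $\varepsilon_X\cdot p=\bigsqcup p'$.
As $T$ is enriched and $\varphi$ is continuous,
\[
h\cdot Tp=\bigsqcup\varphi_{p'}=\varphi_{\varepsilon_X\cdot p}=h\cdot T(j\cdot\varepsilon_X\cdot p).
\]
For the pair $l,r$ of Example~\ref{E:adj}(2) this says that $h\cdot Tl$ and $h\cdot Tr$ agree on $T(j\cdot p):TP\to TIIX$.
These maps are collectively epic, because $T$ is finitary.
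So $h\cdot Tl=h\cdot Tr$, and Theorem~\ref{T:coeq} yields a unique $g$ with $h=g\cdot T\varepsilon_X$.
By the definition of $h$, the last equation holds iff $g\cdot Tp=\varphi_p$ for all $p:P\to X$.
\end{proof}

\section{Extension from Finite Posets}\label{S:ext}

Here we prove the other half of Theorem~\ref{T:main}.
A directed colimit in $\V$ is obtained from the colimit in $\Pos$ by alternately adding joins and contracting, transfinitely many times.
We show that a cocone can be carried through this process.

\begin{assumption}
In this section $G:\Posf\to\V$ is locally monotone and preserves contractions.
By a cocone we mean a $G$-cocone with a fixed vertex $Z$.
\end{assumption}

\begin{lemma}\label{L:plus}
For every cocone $\varphi$ on a poset $Y$ there is a unique continuous cocone $\varphi^+$ on $IY$ with $j^*\varphi^+=\varphi$.
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{L:approx} we are forced to put
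\[
\varphi^+_p=\bigsqcup_{p'\in\App(p)}\varphi_{p'}\qquad(p:P\to IY).
\]
This join exists by Remark~\ref{R:cocone}(3).
The three parts of Lemma~\ref{L:approx} show that $\varphi^+$ is well defined, a cocone, and continuous.
It extends $\varphi$, since $\App(j\cdot p)$ has the top element $p$.
\end{proof}

Uniqueness has the following consequences for a monotone map $f:Y\to Y'$ and a cocone $\psi$ on $Y'$:
\begin{align}
(f^*\psi)^+&=(If)^*\psi^+,\label{plus1}\\
(f^*\psi)^+&=\ol f^{\,*}\psi\quad\text{if $Y'\in\V$ and $\psi$ is continuous.}\label{plus2}
\end{align}

\begin{notation}
A \emph{cover} in a poset $Y$ is a pair $c=(M,x)$ consisting of an ideal $M$ and an upper bound $x$ of $M$.
We identify a pair $a\sqleq b$ with the cover $(\dn a,b)$.

Let $Y^c$ be $Y$ with a new element $m$ lying above precisely the elements of $M$ and below precisely the elements $y\sqsupseteq x$.
(If $x\in M$, we put $Y^c=Y$ and $m=x$.)
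A monotone map on $Y^c$ is a pair $\langle f,w\rangle$, where $f$ is a monotone map on $Y$ and $w$ is an upper bound of $f[M]$ with $w\sqleq f(x)$.
In particular we have
\[
l_c=\langle j,M\rangle,\quad r_c=\langle j,\dn x\rangle\ :\ Y^c\to IY.
\]
A monotone map $f:Y\to Y'$ takes $c$ to the cover $fc=(If(M),f(x))$.
It extends to $f^c:Y^c\to(Y')^{fc}$ by $m\mapsto m$.
\end{notation}

\begin{definition}
A cocone $\varphi$ on $Y$ \emph{respects} a cover $c$ if $l_c^*\varphi^+=r_c^*\varphi^+$.
\end{definition}

\begin{remark}\label{R:cover}
\leavevmode
\begin{enumerate}
\item A pair $a\sqleq b$ is respected iff $\langle\id,a\rangle^*\varphi=\langle\id,b\rangle^*\varphi$.
This always holds for $a=b$.
\item If $q:Y\to Y/N$ is a contraction, then $q^c$ is the contraction of $N$ in $Y^c$: the two maps have the same universal property.
\end{enumerate}
\end{remark}

\begin{lemma}\label{L:transfer}
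\leavevmode
\begin{enumerate}
\item Let $f:Y\to Y'$ be monotone and $\psi$ a cocone on $Y'$.
If $\psi$ respects $fc$, then $f^*\psi$ respects $c$.
The converse holds whenever $(f^c)^*$ is injective on cocones.
\item Let $f_k:Y_k\to Y$ be a directed colimit in $\Pos$, let $c$ be a cover in $Y_i$, and let $c_k$ be its image in $Y_k$ for $k\geq i$.
If $f_k^*\psi$ respects $c_k$ for all $k\geq i$, then $\psi$ respects $f_ic$.
\end{enumerate}
\end{lemma}

\begin{proof}
From $l_{fc}\cdot f^c=If\cdot l_c$ and~\eqref{plus1} we get
\[
(f^c)^*\,l_{fc}^*\psi^+=l_c^*(f^*\psi)^+,
\]
and the same for $r$.
This proves (1).
It proves (2) as well, because every inequality in $Y^{f_ic}$ holds at some stage, so every map from a finite poset to $Y^{f_ic}$ factorizes through some $Y_k^{c_k}$.
\end{proof}

\begin{lemma}\label{L:descent}
For every contraction $q:Y\to Y/N$, the map $q^*$ is a bijection between cocones on $Y/N$ and cocones on $Y$ respecting all pairs in $N$.
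\end{lemma}

\begin{proof}
Each $q^*\psi$ respects $N$ by Lemma~\ref{L:transfer}(1) and Remark~\ref{R:cover}(1).
We show that a cocone $\varphi$ respecting $N$ has this form for a unique $\psi$.
\begin{enumerate}
\item For an elementary contraction this is our assumption on $G$, see Remarks~\ref{R:cocone}(1) and~\ref{R:cover}(1).

\item For $Y$ finite we use induction on the size of $N$, ignoring pairs with $a=b$.
Let $q_1$ contract one pair of $N$.
By (1), $\varphi=q_1^*\varphi_1$ for a unique $\varphi_1$.
For each remaining pair $c$ the map $q_1^c$ is an elementary contraction, so $(q_1^c)^*$ is injective.
Hence $\varphi_1$ respects $q_1c$ by Lemma~\ref{L:transfer}(1), and the induction hypothesis applies to $\varphi_1$.

\item In general, $Y/N$ is the directed colimit in $\Pos$ of the posets $P/N_0$, where $P\subseteq Y$ is finite and $N_0\subseteq N\cap P^2$.
The restriction of $\varphi$ to $P$ respects $N_0$ by Lemma~\ref{L:transfer}(1).
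It thus comes from a unique cocone on $P/N_0$.
Uniqueness makes these cocones compatible, and we apply Remark~\ref{R:cocone}(2).\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{L:cont}
\leavevmode
\begin{enumerate}
\item If a cocone $\varphi$ on $Y$ respects $c=(M,x)$, then $\varphi^+$ respects the pair $M\subseteq\dn x$ of $IY$.
\item A cocone $\varphi$ on an object $X$ of $\V$ is continuous iff it respects all the covers $(M,\bigsqcup M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\leavevmode
\begin{enumerate}
\item Denote that pair by $c'$, and the inclusion $Y\to Y^c$ by $i$.
Since $Ii(M)\subseteq\dn m\subseteq Ii(\dn x)$, we have the monotone map
\[
k=\langle Ii,\dn m\rangle:(IY)^{c'}\to I(Y^c).
\]
It fulfils $\ol{l_c}\cdot k=\langle\id,M\rangle$ and $\ol{r_c}\cdot k=\langle\id,\dn x\rangle$.
By~\eqref{plus2},
\[
\ol{l_c}^{\,*}\varphi^+=(l_c^*\varphi^+)^+=(r_c^*\varphi^+)^+=\ol{r_c}^{\,*}\varphi^+.
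\]
Apply $k^*$ and Remark~\ref{R:cover}(1).

\item If $\varphi$ is continuous, then $\varphi^+=\varepsilon_X^*\varphi$ by~\eqref{plus2}.
So $\varphi$ respects $c=(M,\bigsqcup M)$, because $\varepsilon_X\cdot l_c=\varepsilon_X\cdot r_c$.

Conversely, let these covers be respected.
By (1), $\varphi^+$ respects all the pairs $M\subseteq\dn\bigsqcup M$.
Their contraction is the surjection $\varepsilon_X$, since a monotone map $f$ merging them equals $(f\cdot j)\cdot\varepsilon_X$.
Lemma~\ref{L:descent} gives $\varphi^+=\varepsilon_X^*\psi$ for some $\psi$, and applying $j^*$ we see that $\psi=\varphi$.
Given an admissible join $p=\bigsqcup p_k$ in $[P,X]$, put $p'=\bigsqcup j\cdot p_k$.
Then $p=\varepsilon_X\cdot p'$, thus $\varphi_p=\varphi^+_{p'}=\bigsqcup\varphi_{p_k}$.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{T:ext}
The functor $\Lan_JG$ is finitary.
\end{theorem}

\begin{proof}
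Let $a_i:X_i\to X$ be a directed colimit in $\V$, and let $\varphi^i$ be compatible continuous cocones on the objects $X_i$.
By Remark~\ref{R:cocone}(4) we have to find a unique continuous cocone $\psi$ on $X$ with $a_i^*\psi=\varphi^i$ for all $i$.
Let $\kappa$ be $\omega_1$ for $\CPO$, and the class of all ordinals for $\DCPO$.
Every admissible set has a cofinal subset of fewer than $\kappa$ elements.

\begin{enumerate}
\item We define a chain of posets $Y_\alpha$ ($\alpha<\kappa$) with sets $R_\alpha$ of covers.
Let $Y_0$ be the colimit of the $X_i$ in $\Pos$, and let $R_0$ consist of the images of the covers $(M,\bigsqcup M)$ of all $X_i$.
Given $Y_\alpha$ and $R_\alpha$, let
\[
q_\alpha:IY_\alpha\to Y_{\alpha+1}
\]
be the contraction of all pairs $M\subseteq\dn x$ with $(M,x)\in R_\alpha$.
The connecting map is $q_\alpha\cdot j$.
Each $M\in IY_\alpha$ is the join of the ideal $Ij(M)$ of $IY_\alpha$, and we put
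\[
R_{\alpha+1}=\{\,q_\alpha(Ij(M),M)\mid M\in IY_\alpha\,\}.
\]
The connecting map takes $(M,x)\in R_\alpha$ into $R_{\alpha+1}$, because $q_\alpha(\dn x)=q_\alpha(M)$.
At limit ordinals take the colimit in $\Pos$ and the images of all earlier covers.

Let $e_\alpha:Y_\alpha\to Y$ be the colimit of the whole chain, formed as in $\Pos$.
For $\DCPO$ this is at first only an ordered class; its elements can be represented by their sets of preimages at the earliest possible stage.

\item For $(M,x)\in R_\alpha$ we have $e_\alpha(x)=\bigsqcup e_\alpha[M]$.
Indeed, let $z$ be an upper bound of $e_\alpha[M]$.
Since $M$ has a cofinal subset of fewer than $\kappa$ elements, we can assume, after passing to a later stage, that $z=e_\alpha(z')$ with $M\subseteq\dn z'$.
Then $q_\alpha(\dn x)=q_\alpha(M)\sqleq q_\alpha(\dn z')$, so $e_\alpha(x)\sqleq z$.

\item $Y$ is an object of $\V$.
Item (2), applied to $R_{\alpha+1}$, gives
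\[
e_{\alpha+1}\cdot q_\alpha(M)=\bigsqcup e_\alpha[M]\qquad(M\in IY_\alpha).
\]
By induction, every element of $Y$ is the join of the elements of $e_0[Y_0]$ below it.
Thus $Y$ is a set.
Every ideal $M'$ of $Y$ has a cofinal subset that lifts to an admissible subset of some $Y_\alpha$, so $M'=Ie_\alpha(M)$ for some $M\in IY_\alpha$.
Consequently $M'$ has a join, and $(M',\bigsqcup M')$ is the image of a cover in $R_{\alpha+1}$.

By (2) for $R_0$, the maps $X_i\to Y_0\to Y$ are continuous.
They induce a continuous map $g:X\to Y$.

\item Existence.
We construct compatible cocones $\varphi_\alpha$ on $Y_\alpha$ respecting $R_\alpha$.
The cocones $\varphi^i$ determine $\varphi_0$.
It respects $R_0$ by Lemmas~\ref{L:cont}(2) and~\ref{L:transfer}(2), since the connecting maps between the $X_i$ are continuous.
Given $\varphi_\alpha$, Lemmas~\ref{L:cont}(1) and~\ref{L:descent} yield $\varphi_{\alpha+1}$ with
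\[
q_\alpha^*\varphi_{\alpha+1}=\varphi_\alpha^+.
\]
Being continuous, $\varphi_\alpha^+$ respects each cover $c=(Ij(M),M)$.
As $q_\alpha^c$ is a contraction, $(q_\alpha^c)^*$ is injective.
Hence $\varphi_{\alpha+1}$ respects $R_{\alpha+1}$ by Lemma~\ref{L:transfer}(1).

At limit ordinals use Remark~\ref{R:cocone}(2) and Lemma~\ref{L:transfer}(2).
Their proofs apply to the whole chain, too.
We obtain a cocone $\varphi$ on $Y$ respecting the images of all $R_\alpha$.
It is continuous by (3) and Lemma~\ref{L:cont}(2).
Put $\psi=g^*\varphi$.

\item Uniqueness.
There are compatible monotone maps $y_\alpha:Y_\alpha\to X$ with $y_\alpha(x)=\bigsqcup y_\alpha[M]$ for all $(M,x)\in R_\alpha$.
Namely, $y_0$ is induced by the maps $a_i$.
The stated property of $y_\alpha$ allows us to define $y_{\alpha+1}$ by $y_{\alpha+1}\cdot q_\alpha=\ol{y_\alpha}$, and continuity of $\ol{y_\alpha}$ gives that property for $y_{\alpha+1}$.
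Limit steps are clear.
The resulting map $y:Y\to X$ is continuous by (3), and $y\cdot g=\id$ because $y\cdot g\cdot a_i=a_i$.

Let $\psi$ and $\psi'$ both be solutions.
Then $y_0^*\psi=y_0^*\psi'$.
By~\eqref{plus2} we have $q_\alpha^*\,y_{\alpha+1}^*\psi=(y_\alpha^*\psi)^+$, and likewise for $\psi'$.
Since $q_\alpha^*$ is injective, transfinite induction gives $y_\alpha^*\psi=y_\alpha^*\psi'$ for all $\alpha$.
Hence $y^*\psi=y^*\psi'$, and applying $g^*$ we conclude $\psi=\psi'$.\qedhere
\end{enumerate}
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\section{Strongly Finitary Monads}

An endofunctor $T$ is \emph{strongly finitary}~\cite{KL} if it is the enriched left Kan extension of $TK$ along the embedding $K:\Setf\to\V$ of finite sets.
We now locate these functors among the finitary ones.

\begin{theorem}[\cite{ADV}, Propositions~5.5 and~5.6, Corollaries~8.8 and~8.12]\label{T:ADV}
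An enriched endofunctor of $\V$ is strongly finitary iff it preserves directed colimits and reflexive coinserters.
The strongly finitary monads are precisely the free-algebra monads of varieties of continuous algebras over $\V$.
\end{theorem}

The varieties meant here have a classical finitary signature, and their equations use formal joins of terms in finitely many unordered variables.

\begin{notation}
The \emph{canonical coinserter} of a finite poset $P$ is the reflexive coinserter $R\rightrightarrows|P|\to P$, where the underlying set $|P|$ and the order relation $R$ are discrete.
We call $P$ \emph{bipartite} if it contains no three-element chain.
\end{notation}

\begin{lemma}\label{L:bip}
A natural transformation $\gamma:S\to T$ between finitary endofunctors of $\V$ is invertible as soon as it is invertible at all finite bipartite posets.
\end{lemma}

\begin{proof}
Given $P$, order $P'=|P|\times\{0,1\}$ by putting $(x,0)\sqsubset(y,1)$ iff $x\sqleq y$.
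Then $P'$ is bipartite.
The projection $q:P'\to P$ is the contraction of the pairs $(x,0)\sqsubset(x,1)$, so it is a composite of elementary contractions.
Thus $Tq$ is epic.
From $\gamma_P\cdot Sq=Tq\cdot\gamma_{P'}$ we see that $\gamma_P$ is epic for every finite $P$.

If $\gamma_Q$ is invertible, then so is $\gamma_{Q/ab}$, since both functors preserve~\eqref{contr} and $\gamma_{Q^{ab}}$ is epic.
Starting from $P'$ we conclude that $\gamma_P$ is invertible.
Now apply Theorem~\ref{T:main}.
\end{proof}

\begin{theorem}\label{T:sf}
An ordinary endofunctor $T$ of $\V$ is strongly finitary iff it preserves directed colimits and the canonical coinserters of finite bipartite posets.
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{T:ADV}.
Conversely, $T$ is enriched by Theorem~\ref{T:enriched}, so we have the counit $\gamma:\Lan_K(TK)\to T$.
It is invertible at finite sets.
Its domain is strongly finitary, thus both functors are finitary and preserve the given coinserters.
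Hence Lemma~\ref{L:bip} applies.
\end{proof}

\begin{corollary}\label{C:var}
An ordinary monad on $\CPO$ or $\DCPO$ is the free-algebra monad of a variety of continuous algebras iff it preserves directed colimits and the canonical coinserters of finite bipartite posets.
\end{corollary}

The size of these posets cannot be bounded:

\begin{theorem}\label{T:sharp}
For every $n<\omega$ there is a monad on $\V$ which is not strongly finitary, but preserves all ordinary sifted colimits (in particular, directed colimits and reflexive coequalizers) and the canonical coinserters of all posets of at most $n$ elements.
\end{theorem}

\begin{proof}
Put $k=2^n$ and write $z=(z_0,\dots,z_k)$.
Let $\Wvar_0$ be the variety of continuous commutative idempotent monoids with a further operation $f(y,z)$, subject to the equations stating that $f(y,z)=1$ whenever two of the entries of $z$ coincide.
Its monad $T_0$ is strongly finitary.
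On an algebra $A$ of $\Wvar_0$ define
\[
a\lhd b\qquad\text{iff}\qquad f(abw,z)=f(bw,z)\text{ for all }w,z.
\]
This relation is reflexive and closed under admissible joins in $A^2$.
It is transitive: $a\lhd b\lhd c$ implies $f(acw,z)=f(abcw,z)=f(bcw,z)=f(cw,z)$.

Let $\Wvar\subseteq\Wvar_0$ consist of the algebras in which $a\sqleq b$ implies $a\lhd b$.
It is closed under products and subalgebras.
In the subalgebra generated by $\lambda$ elements, everything is a join of values of classical terms, so its size is at most $2^{\lambda+\aleph_0}$.
Thus $\Wvar$ has free algebras by the Adjoint Functor Theorem.
Let $T$ be its monad.
The canonical morphism $\gamma:T_0\to T$ is invertible at $X$ iff the algebra $T_0X$ lies in $\Wvar$.

\begin{enumerate}
\item $T$ preserves ordinary sifted colimits.
These commute with finite products in the cartesian closed category $\V$, so in $\Wvar_0$ they are formed as in $\V$.
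It suffices to show that for such a colimit $c_i:A_i\to A$ with all $A_i$ in $\Wvar$ we have $A\in\Wvar$.

Let $a\sqleq b$ in $A_i$.
The tuples $(w,z)$ satisfying the equation in the definition of $c_i(a)\lhd c_i(b)$ are closed under admissible joins in $A^{k+2}$.
They include all tuples coming from a single $A_{i'}$, since $i$ and $i'$ have a cospan.
So $c_i(a)\lhd c_i(b)$ by Lemma~\ref{L:dense}.

Let $A'$ be the set $A$ ordered by the intersection of $\sqleq$ and $\lhd$.
Since $\lhd$ is closed under admissible joins, the join in $A$ of an admissible subset of $A'$ is also its join in $A'$.
Therefore $A'\in\V$, and the maps $c_i:A_i\to A'$ and $\id:A'\to A$ are continuous.
By the universal property of $A$, the latter has a continuous splitting.
Thus $A'=A$, which means $A\in\Wvar$.

\item $T$ preserves the stated coinserters.
As $T_0$ does, we only need $T_0X\in\Wvar$ for discrete $X$ and for $X$ with at most $n$ elements.
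In the first case $T_0X$ is the classical free algebra, discretely ordered.
In the second case the generators span a submonoid of at most $k$ elements.
On it $f$ is constantly $1$, because $z$ has $k+1$ entries.
So this finite submonoid is a subalgebra, and hence all of $T_0X$.
Thus $\lhd$ holds for all pairs.

\item $T$ is not strongly finitary.
Otherwise $\gamma$, being invertible at finite sets, would be invertible.
Every $A\in\Wvar_0$ is the image of a homomorphism $T_0A\to A$ with a monotone splitting, so we would have $\Wvar=\Wvar_0$.

However, let $B$ be a discrete commutative idempotent monoid with more than $k$ elements.
Let $A=B\times\{0\sqsubset1\}$, with the usual multiplication in the second factor.
Put $f(y,z)=y$ if the $B$-components of $z_0,\dots,z_k$ are pairwise distinct, and $f(y,z)=1$ otherwise.
Then $A\in\Wvar_0$.
We have $(1,0)\sqleq(1,1)$, but $(1,0)\lhd(1,1)$ fails for $w=1$.\qedhere
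\end{enumerate}
\end{proof}

\section{From Finitary Monads to Varieties}

By Theorem~\ref{T:sharp}, general finitary monads require a wider concept of variety.
We introduce it now and prove the duality announced in the Introduction.
Arities and contexts range over a fixed set of representatives of finite posets.

\begin{definition}
A \emph{signature} $\Sigma$ is a set of symbols, each with a finite poset as its arity.
A \emph{$\Sigma$-algebra} is an object $A$ of $\V$ with a continuous map $\sigma_A:[P,A]\to A$ for every symbol $\sigma$ of arity $P$.
\emph{Homomorphisms} are the continuous maps $h:A\to B$ with $h(\sigma_A(f))=\sigma_B(h\cdot f)$.

\emph{Terms in context $Q$}, and their partially defined values under a monotone map $f:Q\to A$, are given inductively:
\begin{enumerate}
\item Each $x\in Q$ is a term, with the value $f(x)$.
\item For $\sigma$ of arity $P$ and terms $t_x$ ($x\in P$) we have the term $\sigma(t_x)_{x\in P}$.
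It has a value iff the values of all $t_x$ exist and form a monotone map $v:P\to A$, and this value is $\sigma_A(v)$.
\item For an admissible poset $D$ and terms $t_d$ ($d\in D$) we have the term $\bigvee_{d\in D}t_d$.
It has a value iff the values of all $t_d$ exist and form a monotone map $v:D\to A$, and this value is $\bigsqcup v[D]$.
\end{enumerate}
An algebra \emph{satisfies} an equation $t=t'$ in context $Q$ if, for every monotone $f:Q\to A$, the two values exist and agree.
A \emph{variety in context} is the category of all $\Sigma$-algebras satisfying a given set of equations.
\end{definition}

\begin{definition}
A variety in context is \emph{contractive} if it has a free algebra $FP$ on every finite poset $P$, and the underlying functor $G:\Posf\to\V$ of $F$ preserves contractions.
\end{definition}

\begin{example}\label{E:noncontr}
The varieties of~\cite{ADV} are contractive, and so is the class $\Wvar$ in the proof of Theorem~\ref{T:sharp}.
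The variety with one operation of arity $\Two$ and no equations is not.
Indeed, $H=[\Two,-]$ preserves coproducts, so $GP=\coprod_{k<\omega}H^kP$, and Example~\ref{E:two} applies to the summand $k=1$.
\end{example}

\begin{proposition}\label{P:monadic}
Every contractive variety $\Wvar$ is concretely isomorphic to $\V^{\Tmon}$ for a finitary monad $\Tmon$.
In particular, it has all free algebras.
\end{proposition}

\begin{proof}
Let $\eta_P:P\to GP$ be the universal map.
For $A\in\Wvar$ and $f:P\to A$ let $f^\sharp:FP\to A$ be the homomorphism extending $f$.
\begin{enumerate}
\item The map $f\mapsto f^\sharp$ is continuous.
Indeed, $[[P,A],A]$ with pointwise operations lies in $\Wvar$.
Extend $x\mapsto(f\mapsto f(x))$ to a homomorphism $FP\to[[P,A],A]$.
Its composite with the evaluation at $f$ is $f^\sharp$, so $f\mapsto f^\sharp(t)$ is continuous for each $t\in GP$.

In particular $G$, given by $Gu=(\eta\cdot u)^\sharp$, is locally monotone.
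By Theorem~\ref{T:main} it extends to a finitary functor $T$.
For $A\in\Wvar$ the maps $f^\sharp$ form a continuous $G$-cocone.
Proposition~\ref{P:lan} yields a unique
\[
\alpha_A:TA\to A\qquad\text{with}\qquad\alpha_A\cdot Tf=f^\sharp\text{ for all }f:P\to A.
\]
Every homomorphism $h:A\to B$ fulfils $h\cdot\alpha_A=\alpha_B\cdot Th$, because $h\cdot f^\sharp=(h\cdot f)^\sharp$.

\item The maps $\eta_P$ and $\mu_P=\alpha_{FP}$ are natural in $P$.
The functors $\mathrm{Id}$ and $TT$ are finitary, so Theorem~\ref{T:main} extends these maps to natural transformations $\eta:\mathrm{Id}\to T$ and $\mu:TT\to T$.
For $A\in\Wvar$ and $f:P\to A$ we have
\begin{gather*}
\alpha_A\cdot\eta_A\cdot f=f^\sharp\cdot\eta_P=f,\\
\alpha_A\cdot\mu_A\cdot TTf=f^\sharp\cdot\alpha_{FP}=\alpha_A\cdot Tf^\sharp=\alpha_A\cdot T\alpha_A\cdot TTf.
\end{gather*}
The maps $TTf$ are collectively epic by Proposition~\ref{P:lan}.
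Thus $\alpha_A$ satisfies the Eilenberg--Moore laws.
For $A=FP$ these are two of the monad laws at $P$, and the third is $\mu_P\cdot T\eta_P=\eta_P^\sharp=\id$.
By Theorem~\ref{T:main} the monad laws hold at all objects.
We get a finitary monad $\Tmon$ and a concrete functor $\Wvar\to\V^{\Tmon}$.

\item We construct its inverse.
Given $(A,\alpha)$ in $\V^{\Tmon}$ and $\sigma$ of arity $P$, put
\[
\sigma_A(f)=\alpha\cdot Tf(\sigma_{FP}(\eta_P)).
\]
This is continuous in $f$, since $T$ is enriched.
Morphisms of $\V^{\Tmon}$ become homomorphisms.
For $\alpha=\alpha_A$ we recover the original operations; in particular, $(TQ,\mu_Q)$ yields $FQ$.

For arbitrary $(A,\alpha)$ and $f:Q\to A$, the map $\alpha\cdot Tf:FQ\to A$ is therefore a homomorphism extending $f$.
By induction on terms, homomorphisms preserve existing values.
Each defining equation in context $Q$ holds in $FQ$ under $\eta_Q$, so it holds in $A$ under $f$.
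Hence $A\in\Wvar$ and $\alpha\cdot Tf=f^\sharp$, which gives $\alpha=\alpha_A$.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{T:dual}
For $\V=\CPO$ or $\DCPO$, the category of all ordinary finitary monads on $\V$ and monad morphisms is dually equivalent to the category of contractive varieties and concrete functors.
\end{theorem}

\begin{proof}
Monad morphisms correspond bijectively to concrete functors, in the opposite direction, between the Eilenberg--Moore categories (\cite{BW}, Theorem~3.6.3).
So it remains to show that every finitary monad $(T,\mu,\eta)$ arises from Proposition~\ref{P:monadic}.

Take the elements of $TP$ as the symbols of arity $P$, and write $\sigma$ also for the term $\sigma(x)_{x\in P}$.
Let $\Wvar$ be given by the following equations in all contexts $Q$:
\begin{enumerate}[label=(\roman*)]
\item $\eta_Q(x)=x$ for $x\in Q$;
\item $\mu_Q\cdot Tu(\sigma)=\sigma(u(x))_{x\in P}$ for $\sigma\in TP$ and monotone $u:P\to TQ$;
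\item $\bigsqcup D=\bigvee_{\sigma\in D}\sigma$ for admissible $D\subseteq TQ$.
\end{enumerate}
Every $(A,\alpha)$ in $\V^{\Tmon}$ carries the operations $\sigma_A(f)=\alpha\cdot Tf(\sigma)$, which are continuous by Theorem~\ref{T:enriched}.
The Eilenberg--Moore laws give (i) and (ii), and continuity of $\alpha\cdot Tf$ gives (iii).
In particular $(TQ,\mu_Q)$ lies in $\Wvar$.

This algebra is free on $Q$.
Given $A\in\Wvar$ and $f:Q\to A$, put $f^\sharp(\sigma)=\sigma_A(f)$.
This map is continuous by (iii), is a homomorphism by (ii), and extends $f$ by (i).
It is unique, since $\sigma=\sigma_{TQ}(\eta_Q)$.
For $u:P\to TQ$ we get $u^\sharp=\mu_Q\cdot Tu$.
Thus $G=TJ$, and $\Wvar$ is contractive by Theorem~\ref{T:main}.
The monad of Proposition~\ref{P:monadic} has the functor $T$ and the components $\eta_Q$ and $\mu_Q$ at finite posets.
By Theorem~\ref{T:main} again, it is the given monad.
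\end{proof}

\section{The Completion $\Sind$}\label{S:sind}

In this section categories and functors are enriched.
A weight is \emph{sifted} if the colimits it defines in the base commute with finite products; filtered colimits and reflexive coinserters are examples.
The free completions under sifted colimits, filtered colimits and reflexive coinserters are denoted by $\Sind$, $\Ind$ and $\Rci$.
By Theorem~4.17 of~\cite{ADV},
\begin{equation}\label{dec}\tag{D}
\Sind\K=\Ind(\Rci\K)
\end{equation}
holds over $\Pos$ if $\K$ has finite coproducts.
Open Problem~4.18 there asks whether pullbacks suffice instead, and whether $\Pos$ can be replaced by its `basic subcategories', which include $\CPO$ and $\DCPO$.
Both answers are negative, but each has a positive substitute.

\begin{remark}\label{R:sind}
We use the following facts (\cite{KS}; see \cite{ADV}, 4.4, 4.7 and~4.8).
\begin{enumerate}
\item A full embedding $\K\to\ol\K$ is a free completion under a class of colimits iff $\ol\K$ has those colimits, is the closure of $\K$ under them, and $\ol\K(X,-)$ preserves them for all $X\in\K$.
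\item $\Sind\K$ consists of the presheaves that are sifted colimits of representables.
For a small $\K$ with finite coproducts these are the presheaves preserving finite products.
\end{enumerate}
\end{remark}

\begin{example}
Over $\CPO$ and $\DCPO$, \eqref{dec} fails for $\K=\Setf$.
Here $\Sind\K=\V$ and $\Rci\K=\Posf$.
So \eqref{dec} would make $[\Two,-]$ finitary, contrary to Example~\ref{E:two}.
\end{example}

\begin{theorem}\label{T:preser}
Over $\V=\CPO$ or $\DCPO$, a functor $F$ between cocomplete categories that preserves filtered colimits and reflexive coinserters preserves all sifted colimits.
\end{theorem}

\begin{proof}
Every small diagram in the domain of $F$ lies in a small full subcategory $\CC$ closed under finite coproducts.
A sifted colimit of it is a colimit of the inclusion $E$ of $\CC$ weighted by a presheaf in $\Sind\CC$.
Call a presheaf \emph{good} if $F$ preserves the colimit of $E$ weighted by it.
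Representables are good.
Since weighted colimits are cocontinuous in the weight, good presheaves are closed under filtered colimits and reflexive coinserters.
We show that every $W\in\Sind\CC$ is good.

Let $S$ be the set of objects of $\CC$, and $\mathscr N$ the free category with finite coproducts on $S$.
Then $\Sind\mathscr N\simeq\V^S$.
Left Kan extension along the dual of $\mathscr N\to\CC$ gives a left adjoint $L$ to the evaluation functor $U:\Sind\CC\to\V^S$.
It takes families of finite sets, almost all empty, to representables.
All of $\V^S$ is obtained from these families by our two types of colimits: canonical coinserters give finite posets, directed colimits then give all families $(IY_s)$, and $\varepsilon_X$ is the coinserter of the pair $r,l$ in Example~\ref{E:adj}(2).
Hence each $LX$ is good.

Finally, $W$ is the coequalizer of the canonical reflexive pair $u,v:LX\to LUW$ with $X=ULUW$, because $U$ turns this diagram into a split coequalizer.
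So $W$ is the coinserter of the reflexive pair $[u,v],[v,u]:L(X+X)\to LUW$, and is good.
\end{proof}

\begin{example}
Over $\Pos$, pullbacks do not imply~\eqref{dec}.
Let $\K$ be the ordered group $(\mathbb Z,+,\le)$, viewed as a category with one object.
It has conical pullbacks, as all morphisms are invertible.
For the same reason the two members of a reflexive pair are equal, and a filtered diagram has any of its objects as an absolute colimit.
Thus $\Ind(\Rci\K)\simeq\K$.

A functor $\K\to\Pos$ is a poset $X$ with an automorphism $s\sqsupseteq\id$.
Its conical colimit is the posetal reflection of the preorder
\[
x\preceq y\qquad\text{iff}\qquad x\sqleq s^k(y)\text{ for all sufficiently large }k.
\]
This construction commutes with finite products.
So the terminal presheaf is a sifted weight.
It lies in $\Sind\K$ and is not representable.
\end{example}

The \emph{comma object} of $f:A\to C$ and $g:B\to C$ is the universal span $\pi,\pi'$ with $f\cdot\pi\sqleq g\cdot\pi'$.

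\begin{theorem}\label{T:comma}
Every small $\Pos$-enriched category $\K$ with comma objects satisfies~\eqref{dec}.
\end{theorem}

\begin{proof}
Let $W\in\Sind\K$, and write $zf$ for $Wf(z)$.
\begin{enumerate}
\item Taking $W$-weighted colimits in $\Pos$ preserves finite products, since this functor is a sifted colimit of evaluation functors.
So for objects $A_1,\dots,A_n$ ($n\geq0$), the poset $\prod WA_i$ is the $W$-weighted colimit of $\prod\K(A_i,-)$.
Explicitly, it is the posetal reflection, via $(z;f_i)\mapsto(zf_i)$, of the set of all tuples with $z\in WZ$ and $f_i:A_i\to Z$.
The preorder $\preceq$ is the least one that contains the componentwise order for each $Z$ and makes $(zh;f_i)$ equivalent to $(z;h\cdot f_i)$.

We claim that if $(z;f_i)\preceq(z';f_i')$, then there are $s:H\to Z$, $t:H\to Z'$ and $a_i:A_i\to H$ with
\[
zs\sqleq z't,\qquad s\cdot a_i=f_i,\qquad t\cdot a_i=f_i'.
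\]
For the componentwise order take the comma object of $\id_Z$ and $\id_Z$.
For the equivalences take $(s,t)=(\id,h)$ or $(h,\id)$.
For transitivity, given consecutive witnesses $(s,t,a_i)$ and $(s',t',a_i')$, form the comma object $\pi,\pi'$ of $t$ and $s'$.
Each pair $a_i,a_i'$ factorizes through it, and $zs\pi\sqleq z't\pi\sqleq z's'\pi'\sqleq z''t'\pi'$.

\item Let $B$ be a presheaf presented by finitely many generators and inequations.
Then every morphism $B\to W$ factorizes through an object of $\Rci\K$.
Indeed, by (1) the images of the generators are restrictions of a single element $x\in WX$.
The inequations then take the form $xp_i\sqleq xq_i$ with $p_i,q_i:A_i\to X$.
Apply the claim to $(x;\id,p_i)\preceq(x;\id,q_i)$.
We obtain a reflexive pair $s,t:H\to X$ with $xs\sqleq xt$ through which every pair $p_i,q_i$ factorizes.
So $x:\K(-,X)\to W$ factorizes through the coinserter $C$ of $\K(-,s)$ and $\K(-,t)$, and the inequations hold already in $C$.
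This gives the factorization $B\to C\to W$.

\item $W$ is the filtered colimit of all finitely presented presheaves over it.
Objects of $\Rci\K$ are finitely presented, and by (2) they form a full cofinal, hence filtered, subdiagram.
Their hom-functors preserve filtered colimits, because inserters commute with filtered colimits in $\Pos$.
Now apply Remark~\ref{R:sind}(1).\qedhere
\end{enumerate}
\end{proof}

\appendix

\section{Density and Ideals}

We record the standard facts about $\V$ that were used above.

\begin{lemma}\label{L:dense}
Let $c_i:X_i\to X$ be a colimit cocone in $\V$.
If $S\subseteq X$ is closed under admissible joins and contains the images of all $c_i$, then $S=X$.
\end{lemma}

\begin{proof}
$S$ is an object of $\V$ through which the cocone factorizes.
So the inclusion $S\to X$ is a split epimorphism.
\end{proof}

\begin{remark}\label{R:ideal}
The ideals of a poset $Y$, ordered by inclusion, form an object $IY$ of $\V$ in which admissible joins are unions.
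Every ideal $M$ is the join of $j[M]$.
A monotone map $f:Y\to X$ with $X\in\V$ has the unique continuous extension $\ol f(M)=\bigsqcup f[M]$.
Thus $I:\Pos\to\V$ is left adjoint to the forgetful functor, and $If(M)=\dn f[M]$.

For finite $P$ we have $IP\cong P$.
Hence finite colimits of finite posets are the same in $\Pos$ and in $\V$.
Moreover, $IY$ is the directed colimit in $\V$ of the finite subposets of $Y$.
\end{remark}

\begin{lemma}\label{L:approx}
For a monotone map $p:P\to IY$ let $\App(p)$ be the poset of all monotone maps $p':P\to Y$ with $p'(x)\in p(x)$ for every $x\in P$.
\begin{enumerate}
\item $\App(p)$ is admissible, and $p=\bigsqcup_{p'\in\App(p)}j\cdot p'$.
\item For $u:Q\to P$, the maps $p'\cdot u$ with $p'\in\App(p)$ are cofinal in $\App(p\cdot u)$.
\item For an admissible join $p=\bigsqcup p_k$ we have $\App(p)=\bigcup\App(p_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
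Given finite sets $E_x\subseteq p(x)$, there is $p'\in\App(p)$ such that $p'(x)$ is an upper bound of $E_x$ for every $x$.
To see this, proceed along a linear extension of $P$: choose $p'(x)\in p(x)$ above $E_x$ and above the elements $p'(x')\in p(x')\subseteq p(x)$ for $x'\sqsubset x$.

This proves (2), the directedness of $\App(p)$, and the formula in (1).
For $\CPO$ we get a countable cofinal subset of $\App(p)$ by letting each $E_x$ range over the singletons of a countable cofinal subset of $p(x)$.
Item (3) holds because $P$ is finite and $p(x)$ is the directed union of the sets $p_k(x)$.
\end{proof}

\end{document}
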